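\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GRH}{\mathrm{GRH}}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{A Short Proof of the Nicolas Criterion for Primes in Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary and Francis proved that, for $q\leq 10$ and $q=12,14$, the Riemann
Hypothesis for the field $\Q(e^{2\pi i/q})$ is equivalent to a lower bound for
$n/\varphi(n)$ at every product $n$ of the first $k$ primes $p\equiv 1\pmod q$.
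We give a short proof of this theorem, including the case $q=1$ due to Nicolas.
It uses no machine computation, no numerically explicit form of the prime number
theorem, and no value of the constant in Mertens' theorem. The remaining
numerical work can be checked with a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}

Write $\varphi$ for Euler's function and $\gamma$ for Euler's constant. Landau
showed that $n/\varphi(n)$ has maximal order $e^\gamma\log\log n$
\cite[Theorem 328]{HW}. This order is reached along the products $N_k$ of the
first $k$ primes, and Nicolas found that the finer behavior along this sequence
depends on the zeroes of $\zeta(s)$.

\begin{theorem}[{\cite[Theorem 2]{N83}}]\label{nicolas}
The Riemann Hypothesis holds if and only if
$N_k/\varphi(N_k)>e^\gamma\log\log N_k$ for every $k\geq1$.
\end{theorem}

Akbary and Francis \cite{AF} carried this criterion over to arithmetic
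progressions. Fix $q\geq1$, let $\bar p_1<\bar p_2<\cdots$ be the primes
congruent to $1$ modulo $q$, and put $\bar N_k=\bar p_1\cdots\bar p_k$. The role
of $e^{-\gamma}$ is taken by the constant in the following form of Mertens'
theorem.

\begin{theorem}[\cite{Wi}]\label{mertens}
There is a constant $C(q,1)>0$ such that, as $x\to\infty$,
\[\prod_{\bar p_k\leq x}\Big(1-\frac1{\bar p_k}\Big)\sim
\frac{C(q,1)}{(\log x)^{1/\varphi(q)}}.\]
\end{theorem}

\begin{hypothesis}[$\GRH_q$]
Every zero of the Dedekind zeta function of $\Q(e^{2\pi i/q})$ in the strip
$0<\Re(s)<1$ has real part $1/2$.
\end{hypothesis}

Our purpose is to give a simpler proof of the main theorem of \cite{AF}.

\begin{theorem}[{\cite[Theorem 1.22]{AF}}]\label{main}
Let $q\leq10$ or $q\in\{12,14\}$. Then $\GRH_q$ is equivalent to the validity of
\begin{equation}\label{ineq}
\frac{\bar N_k}{\varphi(\bar N_k)}>
\frac{\big(\log(\varphi(q)\log\bar N_k)\big)^{1/\varphi(q)}}{C(q,1)}
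\end{equation}
for every $k\geq1$. It is also equivalent to the validity of \eqref{ineq} for
all large $k$.
\end{theorem}

The only earlier proof known to us is that of \cite{AF}. It uses Platt's
computations \cite{Pl} to exclude real zeroes, and the explicit estimates of
\cite{BMOR} and \cite{RR} to count squares of primes. It also needs machine
evaluations of several constants attached to the $L$-functions, and a direct
check of \eqref{ineq} for $\bar p_k$ up to a bound between about $2\cdot10^4$ and
$10^5$. For $q\leq2$ it quotes Theorem \ref{nicolas}. None of these is used here.

We keep the framework of Nicolas \cite{N83,N12}, which \cite{AF} also follows.
The inequality is compared with an integral of the error term in the prime
number theorem. In one direction, squares of primes outweigh the zeroes in this
integral. In the other, Landau's oscillation theorem is applied to its Mellin
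transform. The simplification comes from three observations.

First, the comparison with the integral can be written as an exact minimum, in
effect a Legendre transform (Proposition \ref{minimum}). Two choices of the
variable give the two directions of the theorem, and neither requires a bound
for the square of the error term.

Second, let $\K=\Q(e^{2\pi i/q})$, with maximal real subfield $\K^+$. The
quotient $\zeta_\K(s)/\zeta_{\K^+}(2s)$ removes enough squares of primes for our
purpose, and for $q>2$ its gamma factors cancel. Its explicit formula yields a
lower bound valid for all $x>1$ (Proposition \ref{lower}). This leaves at most
six values of $k$ for each modulus, and these follow by monotonicity.

Third, the ratio $\xi(2)/\xi(1)$ of two values of a completed $L$-function both
excludes real zeroes and bounds the sums over zeroes that we need (Lemma
\ref{ratio}). Dirichlet's formulas for $L(1,\chi)$ make this ratio easy to
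estimate.

\begin{remarks}
(i) In \cite{AF} both sides of \eqref{ineq} are divided by the power of the
logarithm. This changes nothing unless $q=k=1$. In that case the logarithm is
negative, so the inequality must be read in the form \eqref{ineq}, as in
\cite{N12}, and it is trivially true. We exclude the pair $q=k=1$ from now on.

(ii) Two other devices below are classical. The combination
$\psi(t)-2\psi(\sqrt t)$ goes back to Chebyshev. Integration of an explicit
formula over a real parameter is familiar from conditional bounds for
$L(1,\chi)$; see \cite{LLS}.

(iii) Zhao \cite{Zh} gives related criteria for $\GRH_q$ in terms of averaged
Mertens errors, and Alkan \cite{Al} studies the inequality of Nicolas for prime
ideals. Their results for progressions and number fields concern sufficiently
large arguments.

(iv) A proof of the Riemann Hypothesis for Dirichlet $L$-functions was announced
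by Alp\"oge in November 2026; see the account \cite{Li}. We make no use of it.
Granting it, the content of Theorem \ref{main} is that \eqref{ineq} holds for
every $k$, and Section \ref{sec:osc} can be skipped.
\end{remarks}

Section \ref{sec:expr} contains the minimum formula, and Section \ref{sec:osc}
uses it to pass from \eqref{ineq} to $\GRH_q$. We derive the explicit formula in
Section \ref{sec:explicit} and bound the sums over zeroes in Section
\ref{sec:zeroes}. Section \ref{sec:proof} completes the proof.

\begin{notation}
Implied constants may depend on $q$. We write $h=\varphi(q)$ and $r=[\K:\K^+]$,
so that $r=1$ for $q\leq2$ and $r=2$ otherwise. We put
\[\vartheta(x)=h\sum_{\bar p_k\leq x}\log\bar p_k,\qquad
y_k=\vartheta(\bar p_k)=h\log\bar N_k>1.\]
The prime number theorem for progressions \cite[\S11.3]{MV} gives
$\vartheta(x)=x+O(x/\log x)$. A prime $p\nmid q$ splits completely in $\K$ if and
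only if $p\equiv1\pmod q$. The letter $\chi$ runs over the $h$ primitive
characters whose conductor $d=d_\chi$ divides $q$. Then
$\zeta_\K(s)=\prod_\chi L(s,\chi)$, and $\zeta_{\K^+}(s)$ is the product over
even $\chi$ \cite[Theorem 4.3]{Wa}. Zeroes are counted with multiplicity.
\end{notation}

\section{A Minimum Formula}\label{sec:expr}

Inequality \eqref{ineq} says that
\[\Delta_k:=h\log\frac{C(q,1)\bar N_k}{\varphi(\bar N_k)}-\log\log y_k\]
is positive. For $t>1$ let
\begin{equation}\label{wg}
w(t)=\frac1{t\log t}=\int_1^\infty t^{-\sigma}\,d\sigma,\qquad
g(t)=-w'(t)=\frac{1+\log t}{t^2\log^2t}
=\int_1^\infty\sigma t^{-\sigma-1}\,d\sigma.
\end{equation}
Both functions are positive, decreasing and convex. Define
\[D(x)=\int_x^\infty(t-\vartheta(t))g(t)\,dt,\qquad
T_k=h\sum_{j>k}\Big(\log\frac{\bar p_j}{\bar p_j-1}-\frac1{\bar p_j}\Big)>0.\]
The integral converges absolutely, by the prime number theorem. In the notation
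of \cite{AF}, $\Delta_k=-h\log f(\bar p_k;q,1)$ and $D(x)=-hK(x;q,1)$.

\begin{proposition}\label{minimum}
We have
\[\Delta_k+T_k=\min_{x>1}\Big\{D(x)+\int_x^{y_k}(y_k-t)g(t)\,dt\Big\},\]
and the minimum is attained throughout $[\bar p_k,\bar p_{k+1}]$. In particular,
\begin{equation}\label{DeltaD}
\Delta_k\geq D(\bar p_{k+1})-T_k.
\end{equation}
\end{proposition}

\begin{proof}
The function in braces is continuous, with derivative $(\vartheta(x)-y_k)g(x)$
away from the primes. So it attains its minimum $m_k$ throughout
$[\bar p_k,\bar p_{k+1}]$. Integration by parts gives
\[\int_x^y(y-t)g(t)\,dt=(y-x)w(x)+\log\log x-\log\log y.\]
Evaluating both $m_k$ and $m_{k+1}$ at $x=\bar p_{k+1}$, we find
\[m_{k+1}-m_k=\frac h{\bar p_{k+1}}-\log\log y_{k+1}+\log\log y_k.\]
The sequence $\Delta_k+T_k$ has the same increments. Since $y_k\sim\bar p_k$,
evaluation at $x=\bar p_k$ shows that $m_k\to0$, and Theorem \ref{mertens} shows
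that $\Delta_k+T_k\to0$. Hence the two sequences are equal. Finally, the
integral in braces is nonnegative on either side of $x=y_k$, which gives
\eqref{DeltaD}.
\end{proof}

\begin{lemma}\label{small}
\textup{(a)} If $x=\bar p_{k+1}\geq4(h+1)$, then $T_k\leq1/(3x)$.

\textup{(b)} If $\mu_k:=(y_{k-1}+y_k)/2\leq\bar p_k-1$, then
$\Delta_{k-1}>\Delta_k$.
\end{lemma}

\begin{proof}
(a) The primes $p=\bar p_j\geq x$ are odd, so they are at least
$\operatorname{lcm}(2,q)\geq2h$ apart. By the convexity of $t^{-2}$,
\[h\Big(\log\frac p{p-1}-\frac1p\Big)\leq\frac h{2(p-1)^2}
\leq\frac14\int_{p-1-h}^{p-1+h}\frac{dt}{t^2}.\]
Summing, we get $T_k\leq1/(4(x-1-h))\leq1/(3x)$.

(b) Put $p=\bar p_k$. Since $w$ is convex and decreasing,
\[\Delta_{k-1}-\Delta_k=\int_{y_{k-1}}^{y_k}w(t)\,dt-h\log\frac p{p-1}
\geq h\,w(p-1)\log p-\frac h{p-1}>0.\qedhere\]
\end{proof}

\section{An Oscillation Theorem for $\Delta_k$}\label{sec:osc}

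We use Landau's theorem in the following form.

\begin{theorem}[{\cite[Lemma 15.1]{MV}}]\label{landau}
Let $A(x)$ be real and continuous for $x\geq2$, and nonnegative for large $x$.
If $\int_2^\infty A(x)x^{-s}\,dx$ has finite abscissa of convergence $\sigma_0$,
then it is holomorphic for $\Re(s)>\sigma_0$ and has a singularity at
$s=\sigma_0$.
\end{theorem}

\begin{proposition}\label{converse}
Suppose that $\zeta_\K$ has no zero in $(1/2,1)$ and that $\Delta_k>0$ for all
large $k$. Then $\GRH_q$ holds.
\end{proposition}

\begin{proof}
Given a large $x$, choose $k$ with $y_k\leq x<y_{k+1}$. Then
$x-y_k<h\log\bar p_{k+1}\ll\log x$, and Proposition \ref{minimum} gives
\[0<\Delta_k+T_k\leq D(x)+(x-y_k)^2g(y_k)\leq D(x)+1/x.\]

For $\Re(s)>1$ put
\[M(s)=\int_2^\infty\frac{D(x)}{x^s}\,dx,\qquad
V(s)=\int_2^\infty\frac{\vartheta(x)-x}{x^{s+1}}\,dx
=\frac hs\sum_k\frac{\log\bar p_k}{\bar p_k^{\,s}}-\frac{2^{1-s}}{s-1}.\]
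The series $h\sum_k\bar p_k^{\,-s}\log\bar p_k$ differs from
$-\zeta_\K'(s)/\zeta_\K(s)$ only in terms coming from higher prime powers and
from primes dividing $q$. These terms converge absolutely for $\Re(s)>1/2$. So
$V$ is meromorphic in this half-plane, and its poles there are exactly the
zeroes of $\zeta_\K$. Integration by parts and \eqref{wg} give
\[U(s):=(s-1)M(s)-2^{1-s}D(2)=\int_2^\infty(\vartheta(x)-x)g(x)x^{1-s}\,dx,
\qquad U''=V-V'.\]
By hypothesis, $V$ is holomorphic in some half-strip $\Re(s)>1/2$,
$|\Im(s)|<\delta$. Hence $U$ continues holomorphically to this half-strip. So
does $M$: there is no pole at $1$, because $D(x)\to0$ implies $(s-1)M(s)\to0$ as
$s\to1^+$.

The transform of $A(x)=D(x)+1/x$ is $M(s)+2^{-s}/s$, so Theorem \ref{landau}
shows that $M$ is holomorphic for $\Re(s)>1/2$. The same is then true of $V-V'$.
A pole of $V$ would be a pole of $V-V'$ of higher order, so $\zeta_\K$ has no
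zero with $\Re(s)>1/2$. The functional equation now gives $\GRH_q$.
\end{proof}

\section{An Explicit Formula and a Lower Bound for $D(x)$}\label{sec:explicit}

We separate the even and the odd characters by setting
\[\xi_+(s)=s(s-1)\prod_{\chi\text{ even}}\Big(\frac{d_\chi}\pi\Big)^{s/2}
\Gamma\Big(\frac s2\Big)L(s,\chi),\qquad
\xi_-(s)=\prod_{\chi\text{ odd}}\Big(\frac{d_\chi}\pi\Big)^{s/2}
\Gamma\Big(\frac{s+1}2\Big)L(s,\chi),\]
with $\xi_-=1$ for $q\leq2$. These are entire functions of order at most $1$,
invariant under $s\mapsto1-s$ (see \cite[Chapter 10]{MV} and
\cite[Chapter 4]{Wa}). Their multisets of zeroes $Z_+$ and $Z_-$ lie in
$0<\Re(s)<1$, and together form the multiset $Z$ of nontrivial zeroes of
$\zeta_\K$. Thus $\xi_\pm$ is an entire function of $s(s-1)$ of order at most
$1/2$, and Hadamard's theorem gives
\begin{equation}\label{hadamard}
\xi_\pm(s)=\xi_\pm(1)\prod_{\{\rho,1-\rho\}\subset Z_\pm}
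\Big(1+\frac{s(s-1)}{\rho(1-\rho)}\Big).
\end{equation}
(A zero at $1/2$ has even order and is also counted in pairs.) Put
\[\F_\pm=\sum_{\rho\in Z_\pm}\frac1{\rho(1-\rho)}=-2\frac{\xi_\pm'}{\xi_\pm}(0),
\qquad\F_q=\F_++\F_-,\qquad
\F^*=\sum_{\rho\in Z_+}\frac1{|\rho(2-\rho)|}.\]
Let $d_+$ and $d_-$ be the products of the conductors of the even and of the odd
characters, and let
\[B=\frac{2^hd_+}{d_-},\qquad
c=\begin{cases}0&\text{if }q\leq2,\\
1+\frac12(\F_--\F_+-\log B)&\text{if }q>2.\end{cases}\]
Finally, let $\psi_\K(t)=\sum_{N\mathfrak p^m\leq t}\log N\mathfrak p$ be the
Chebyshev function of $\K$, define $\psi_{\K^+}$ likewise, and put
\[\Psi(t)=\psi_\K(t)-r\,\psi_{\K^+}(\sqrt t).\]

\begin{lemma}\label{majorant}
For $t\geq1$ we have $\vartheta(t)\leq\Psi(t)$.
\end{lemma}

\begin{proof}
For $q\leq2$, $\Psi(t)$ is the sum of $\log p$ over all $p^m\leq t$ with $m$
odd, and the claim is clear. Let $q>2$, let $\mathfrak p$ be a prime of $\K^+$,
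and put $j=\lfloor\log t/\log N\mathfrak p\rfloor$. Together with the primes
above it, $\mathfrak p$ contributes to $\Psi(t)$ the amount $\log N\mathfrak p$
multiplied by
\[2j-2\lfloor j/2\rfloor,\qquad0,\qquad\text{or}\qquad j-2\lfloor j/2\rfloor,\]
according as it is split, inert or ramified in $\K$. All three are nonnegative.
Each prime $\bar p_k\leq t$ lies below $h/2$ split primes $\mathfrak p$, and
each of these contributes at least $2\log\bar p_k$.
\end{proof}

\begin{lemma}\label{explicit}
For $x\geq1$ and $\sigma>1$,
\[\int_x^\infty\frac{t-\Psi(t)}{t^{\sigma+1}}\,dt
=\frac{rx^{1/2-\sigma}}{\sigma-1/2}
+\sum_{\rho\in Z}\frac{x^{\rho-\sigma}}{\rho(\sigma-\rho)}
-2r\sum_{\rho\in Z_+}\frac{x^{\rho/2-\sigma}}{\rho(2\sigma-\rho)}
-\frac{cx^{-\sigma}}\sigma+E,\]
where $E=0$ for $q>2$, and
$E=\sum_{j\geq1}\frac{(-1)^{j+1}x^{-j-\sigma}}{2j(\sigma+j)}>0$ for $q\leq2$.
\end{lemma}

\begin{proof}
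For $s>1$ we have
\[H(s):=s\int_1^\infty\frac{\Psi(t)}{t^{s+1}}\,dt
=-\frac{\zeta_\K'}{\zeta_\K}(s)+r\frac{\zeta_{\K^+}'}{\zeta_{\K^+}}(2s).\]
If $q>2$, there are $h/2$ characters of each parity, and the duplication formula
$\Gamma(\frac s2)\Gamma(\frac{s+1}2)=2^{1-s}\sqrt\pi\,\Gamma(s)$ gives
\[\frac{\zeta_\K(s)}{\zeta_{\K^+}(2s)}=\text{const}\cdot B^{s/2}\,
\frac{2s-1}{s-1}\cdot\frac{\xi_+(s)\xi_-(s)}{\xi_+(2s)}.\]
The logarithmic derivative of this function is $-H$. Hence $H(0)=c$, and
\eqref{hadamard} yields
\begin{equation}\label{partial}
\frac{H(s)}s=\frac cs+\sum_\omega\frac{a_\omega}{\omega(s-\omega)},
\end{equation}
where the pairs $(\omega,a_\omega)$ are
\[(1,1),\qquad(1/2,-r/2),\qquad(\rho,-1)\ \text{ for }\rho\in Z,\qquad
(\rho/2,r/2)\ \text{ for }\rho\in Z_+.\]
If $q\leq2$, then plainly $H(0)=0$. The partial fraction expansion of
$\zeta'/\zeta$ \cite[\S10.2]{MV} again gives \eqref{partial}, the trivial zeroes
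supplying the further pairs $(-j,(-1)^{j+1}/2)$ for $j\geq1$. In both cases
$\sum|\omega|^{-2}<\infty$.

The lemma is therefore a rearrangement of the identity
\[\int_x^\infty\frac{\Psi(t)}{t^{\sigma+1}}\,dt=\frac{cx^{-\sigma}}\sigma
+\sum_\omega\frac{a_\omega x^{\omega-\sigma}}{\omega(\sigma-\omega)}.\]
Both sides are bounded and continuous for $x\geq1$. For $s>\sigma$, their
integrals against $x^{\sigma-s-1}\,dx$ over $[1,\infty)$ are respectively
\[\frac1{s-\sigma}\Big(\frac{H(\sigma)}\sigma-\frac{H(s)}s\Big)
\qquad\text{and}\qquad
\frac c{\sigma s}+\sum_\omega\frac{a_\omega}{\omega(\sigma-\omega)(s-\omega)}.\]
These agree by \eqref{partial}, so the identity follows from the uniqueness of
Mellin transforms.
\end{proof}

\begin{proposition}\label{lower}
Assume $\GRH_q$. For every $x>1$, with $\ell=\log x$,
\[\ell\sqrt x\,D(x)\geq\Big(1+\frac1\ell\Big)
\Big(\frac{2r\ell}{\ell+2}-\F_q-\frac{2r\F^*}{x^{1/4}}\Big)-\frac c{\sqrt x}.\]
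\end{proposition}

\begin{proof}
For $\sigma>1$ we have $|\sigma-\rho|\geq|1-\rho|$ and
$|2\sigma-\rho|\geq|2-\rho|$. As $\Re(\rho)=1/2$, Lemmas \ref{majorant} and
\ref{explicit} give
\[\sigma\int_x^\infty\frac{t-\vartheta(t)}{t^{\sigma+1}}\,dt\geq
x^{1/2-\sigma}\Phi(\sigma),\qquad
\Phi(\sigma):=\frac{r\sigma}{\sigma-1/2}
-\sigma\Big(\F_q+\frac{2r\F^*}{x^{1/4}}\Big)-\frac c{\sqrt x}.\]
By \eqref{wg} and Fubini's theorem, the integral of the left side over
$\sigma>1$ is $D(x)$. The function $\Phi$ is convex, and
$\ell x^{1-\sigma}\,d\sigma$ is a probability measure on $(1,\infty)$ with mean
$1+1/\ell$. Jensen's inequality gives $\ell\sqrt x\,D(x)\geq\Phi(1+1/\ell)$,
which is the claim.
\end{proof}

\section{Bounds for $\F_q$}\label{sec:zeroes}

All that we need to know about the zeroes comes from the two numbers
$Q_\pm=|\xi_\pm(2)/\xi_\pm(1)|$.

\begin{lemma}\label{ratio}
\textup{(a)} If $Q_+<9$ and $Q_-<9$, then $\zeta_\K$ has no zero in $(0,1)$.

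\textup{(b)} Under $\GRH_q$ we have $0\leq\F_\pm\leq Q_\pm-1$ and
$\F^*\leq(Q_+-1)/\sqrt{Q_+}$.
\end{lemma}

\begin{proof}
By \eqref{hadamard}, $Q_\pm=\prod|1+u|$, where $u=2/(\rho(1-\rho))$ and the
product is over the pairs $\{\rho,1-\rho\}$ in $Z_\pm$.

(a) Every factor $|1+u|=\frac{|2-\rho|}{|1-\rho|}\cdot\frac{|1+\rho|}{|\rho|}$
exceeds $1$. A real zero would give $u\geq8$.

(b) Now $u=2/|\rho|^2>0$, so $\F_\pm=\sum u\leq\prod(1+u)-1$. Moreover
$|2-\rho|^2=|\rho|^2(1+u)$. Since $\sinh$ is superadditive on $[0,\infty)$,
\[\F^*=\sum\frac u{\sqrt{1+u}}=\sum2\sinh\frac{\log(1+u)}2
\leq2\sinh\frac{\log Q_+}2=\frac{Q_+-1}{\sqrt{Q_+}}.\qedhere\]
\end{proof}

\begin{lemma}\label{values}
For $q\leq2$ we have $Q_+<1.05$ and $Q_-=1$. For $q=3,4,5,7,8,9,12$ the bounds
for $Q_\pm$ in Table \ref{tab:Q} hold.
\end{lemma}

\begin{proof}
For a nontrivial character $\chi$ of conductor $d$ put
\[S_0=\Big|\sum_{0<a<d}a\chi(a)\Big|,\qquad
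S_1=\Big|\sum_{0<a<d/2}\chi(a)\log\sin\frac{\pi a}d\Big|,\qquad
S_2=\Big|\sum_{0<a<d/2}\frac{\chi(a)}{\sin^2(\pi a/d)}\Big|.\]
Dirichlet's formulas \cite[Theorem 4.9]{Wa} give $|L(1,\chi)|=\pi S_0/d^{3/2}$
for odd $\chi$ and $|L(1,\chi)|=2S_1/\sqrt d$ for even $\chi$. For even $\chi$,
the identity $\sum_{n\in\mathbb Z}(z+n)^{-2}=\pi^2/\sin^2\pi z$ gives
$|L(2,\chi)|=\pi^2S_2/d^2$. The trivial character and the factor $s(s-1)$
together contribute $\pi/3$ to $Q_+$. Therefore
\[Q_+=\frac\pi3\prod_{\chi\neq1\text{ even}}\frac{\pi S_2}{2dS_1},\qquad
Q_-=P\prod_{\chi\text{ odd}}\frac{d^2}{2\pi S_0},\qquad\text{where }
P=\prod_{\chi\text{ odd}}|L(2,\chi)|.\]
This settles $q\leq2$. For the other moduli, the $h/2-1$ nontrivial even
characters have conductor $q$, and are complex conjugates when there are two of
them. The sums $S_1$ and $S_2$ have at most three nonzero terms. The values of
$S_0$, $S_1$ and $S_2$ are listed in Table \ref{tab:Q}.

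It remains to bound $P$. Its Euler factor at $p\mid q$ is $1$ if $q$ is a prime
power, and $(1+p^{-2})^{-1}$ if $q=12$. For $a$ coprime to $q$, the sum
$\sum_{\chi\text{ odd}}\chi(a)$ is $\pm h/2$ if $a\equiv\pm1\pmod q$, and $0$
otherwise. Writing $p^m=qj+1$, we obtain
\[\log P\leq\frac h2\sum_{p^m\equiv1\ (\mathrm{mod}\ q)}\frac1{mp^{2m}}
\leq\frac h{2q^2}\sum_{j\geq1}\frac1{j^2}=\frac{h\,\zeta(2)}{2q^2}.\]
For $q=7$ and $q=9$ we may replace $\zeta(2)$ by $\zeta(2)-1$. Indeed, for $q=9$
the term $j=1$ is absent. For $q=7$ it has weight $1/3$ and the terms $j=2,3$
are absent, which saves $\frac23+\frac14+\frac19>1$. These bounds for $P$ give
the last column of the table.
\end{proof}

\begin{table}[ht]
\centering
\caption{Bounds for $Q_+$ and $Q_-$.}\label{tab:Q}
\begin{tabular}{c|ccc|cccc}
\hline
&\multicolumn{3}{c|}{even characters}&\multicolumn{4}{c}{odd characters}\\
$q$&$S_1\geq$&$S_2$&$Q_+\leq$&$d$&$S_0$&$Q_-/P$&$Q_-\leq$\\ \hline
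3&&&1.05&$3$&$1$&$9/(2\pi)$&1.72\\
4&&&1.05&$4$&$2$&$4/\pi$&1.42\\
5&0.4812&$4/\sqrt5$&1.23&$5,5$&$\sqrt{10},\sqrt{10}$&$125/(8\pi^2)$&1.81\\
7&0.7248&$4$&1.61&$7,7,7$&$7,\sqrt{28},\sqrt{28}$&$2401/(32\pi^3)$&2.52\\
8&0.8813&$4\sqrt2$&1.32&$4,8$&$2,8$&$16/\pi^2$&1.71\\
9&0.9215&$4\sqrt3$&1.81&$3,9,9$&$1,\sqrt{108},\sqrt{108}$&$2187/(32\pi^3)$&2.26\\
12&1.3169&$8\sqrt3$&1.45&$3,4$&$1,2$&$18/\pi^2$&1.87\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
The moduli $6$, $10$, $14$ have the same primes $\bar p_k$, the same $h$ and the
same field as $3$, $5$, $7$ respectively. So we need only treat the moduli of
Lemma \ref{values}.

By Lemmas \ref{ratio}(a) and \ref{values}, $\zeta_\K$ has no zero in $(0,1)$. If
\eqref{ineq} holds for all large $k$, Proposition \ref{converse} therefore gives
$\GRH_q$.

Now assume $\GRH_q$. For $q>2$, Lemma \ref{ratio}(b) gives
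$c\leq\frac12(1+Q_--\log B)$. Hence in all cases $c\leq c_q$, with $c_q\geq0$ as
in Table \ref{tab:X}. Consider the inequality
\begin{equation}\label{test}
\frac{2r\log x}{\log x+2}>Q_++Q_--2+\frac{2r(Q_+-1)}{\sqrt{Q_+}\,x^{1/4}}
+\frac{c_q+\frac13\log x}{\sqrt x}.
\end{equation}
Its right side increases with $Q_+$ and $Q_-$. Inserting the bounds of Lemma
\ref{values}, we find that \eqref{test} holds at the point $x=X_q$ given in Table
\ref{tab:X}. The left side increases with $x$ and the right side decreases for
$x\geq e^2$, so \eqref{test} holds for all $x\geq X_q$.

\begin{table}[ht]
\centering
\caption{The two sides of \eqref{test} at $x=X_q$.}\label{tab:X}
\begin{tabular}{c|cccccccc}
\hline
$q$&$1,2$&3&4&5&7&8&9&12\\ \hline
$B$&&$4/3$&$1$&$16/5$&$64/7$&$4$&$64/3$&$16$\\
$c_q$&0&1.22&1.21&0.83&0.66&0.67&0.10&0.05\\
$X_q$&11&13&13&31&197&41&199&37\\ \hline
left side $\geq$&1.09&2.24&2.24&2.52&2.90&2.59&2.90&2.57\\
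right side $\leq$&0.35&1.45&1.15&1.75&2.82&1.77&2.85&2.14\\ \hline
\end{tabular}
\end{table}

For these $x$, Proposition \ref{lower} and Lemma \ref{ratio}(b) give
\[\ell\sqrt x\,D(x)>\Big(1+\frac1\ell\Big)\frac{c_q+\ell/3}{\sqrt x}
-\frac{c_q}{\sqrt x}>\frac\ell{3\sqrt x},\]
that is, $D(x)>1/(3x)$. Since $X_q\geq4(h+1)$, it follows from \eqref{DeltaD}
and Lemma \ref{small}(a) that
\begin{equation}\label{most}
\Delta_k>0\qquad\text{whenever }\bar p_{k+1}\geq X_q.
\end{equation}

For $q=3,4,5,8,12$ we have $X_q=\bar p_2$, and the proof is complete. For the
other moduli we list the odd primes $\bar p_k<X_q$. For each of them except the
first, we also give an upper bound for
$\mu_k=\frac h2\log(\bar N_{k-1}\bar N_k)$.
\[\begin{array}{c|l|l}
q&\bar p_k&\mu_k\leq\\ \hline
1,2&3;\ 5,\ 7&3,\ 5\\
7&29;\ 43,\ 71,\ 113,\ 127&32,\ 56,\ 83,\ 112\\
9&19;\ 37,\ 73,\ 109,\ 127,\ 163,\ 181&29,\ 53,\ 80,\ 108,\ 138,\ 169
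\end{array}\]
In every case $\mu_k\leq\bar p_k-1$, so $\Delta_k$ decreases along each row by
Lemma \ref{small}(b). It is positive at the end of the row by \eqref{most}, and
hence throughout. Thus \eqref{ineq} holds for every $k$.
\end{proof}

\end{document}
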